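\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\hproduct}{(\cdot\,,\cdot)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[A perturbation theorem for $J$-non-negative operators]
{A short proof of Philipp's perturbation theorem for $J$-non-negative operators}
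\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Philipp's theorem on relatively bounded perturbations of
$J$-non-negative operators. The enclosure of the non-real spectrum, the sign type of the
real spectrum, and the growth of the resolvent are all read off from one inequality, which
is obtained by testing against a single vector. No Schur complements are needed. The two
enclosures of the original theorem are replaced by one which is contained in both.
\end{abstract}

\subjclass[2020]{Primary 47B50, 47A55}
\keywords{$J$-self-adjoint operator, $J$-non-negative operator, relatively bounded
perturbation, spectral enclosure}

\maketitle

\section{Introduction}
Operators which are self-adjoint in an indefinite inner product occur in the study of the
Klein-Gordon equation, of operator pencils, and of differential expressions with
sign-changing weights; see the references in \cite{bpt26,p}. A model case is the indefinite
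Sturm-Liouville operator
\begin{equation}\label{e:SL}
f\mapsto\sgn\cdot(-f''+qf)
\end{equation}
in $L^2(\R)$ with a real potential $q\in L^p(\R)$, $2\le p\le\infty$. For $q=0$ it is
similar to a self-adjoint operator \cite{cn}. A potential may create non-real eigenvalues,
and bounds on these were derived from abstract perturbation theorems in \cite{bpt} for
$p=\infty$ and in \cite{p} for $p<\infty$.

In the abstract setting, $J$ is a self-adjoint involution in a Hilbert space, $A_0$ is a
$J$-non-negative operator whose critical points are regular and whose kernel is trivial, and
$V$ is $J$-symmetric. For bounded $V$, Behrndt, Philipp and Trunk \cite[Thm.\ 3.1]{bpt}
showed that $A_0+V$ has the spectral properties of a $J$-non-negative operator outside an
explicit compact set. Philipp \cite[Thm.\ 5.2]{p} extended this to $A_0$-bounded $V$. His
theorem is restated in the recent paper \cite{bpt26}, and we know of no proof other than the
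original one. That proof writes $A_0+V$ as an operator matrix with unbounded entries. It
locates the non-real spectrum by showing that a Schur complement is closed, has its numerical
range in a half-plane, and is surjective. The resolvent is then estimated through the
Frobenius-Schur factorization and a discussion of the extrema of an auxiliary function, and
the real spectrum is treated by a separate argument.

Here, all of this is replaced by an inequality of the form
\begin{equation}\label{e:intro}
\delta\|f\|^2\,\le\,(Jf,f)+C\,\|(A-\la)f\|\,\|f\|,\qquad f\in\dom A,
\end{equation}
for $A=A_0+V$ and all $\la$ in the right half-plane outside the enclosure, real or not. Its
proof takes a few lines. Moreover, \cite{p} obtains two different enclosures from two chains
of norm estimates. We use one weighted estimate instead, and it yields a set which is
contained in both (see Theorem \ref{t:main}).

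Several ideas are taken from earlier work. The scalar product adapted to $A_0$ and the
compressions to its two spectral subspaces are used as in \cite{bpt,p}, and the unions of
discs come from \cite{p}. The inequality \eqref{e:intro} is a homogeneous version of an
implication in the proof of \cite[Thm.\ 3.5]{bpt}, where the off-diagonal entries are
bounded; that result in turn goes back to \cite{lmm}, see also \cite{llmt}. Our test vector
expresses the duality which is applied to real spectral points in the last step of the proof
of \cite[Thm.\ 4.1]{p}. What we add is the observation that a quantitative form of this step
makes the rest of that proof unnecessary, together with the weighted estimate. No result of
\cite{p} is used in our proofs.

The paper is organized as follows. Section \ref{s:prelims} recalls the definitions and the
standard facts that we need. In Section \ref{s:estimate} we prove \eqref{e:intro} and draw
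the spectral conclusions. The perturbation theorem is stated and proved in Section
\ref{s:main}.

\medskip\noindent
{\bf Notation:} $(\calH,\hproduct)$ is a non-trivial complex Hilbert space, with scalar
product linear in the first argument. We write $\sigma(T)$, $\sigma_p(T)$ and $\varrho(T)$
for the spectrum, point spectrum and resolvent set of an operator $T$. The open upper
half-plane is $\CC^+$, the open half-axes are $\R^\pm$, and $B_r(t)$ is the closed disc with
center $t$ and radius $r\ge0$. Statements containing $\pm$ are meant for both signs. Results
in \cite{p} are cited by their numbers in the arXiv version.

\section{Preliminaries}\label{s:prelims}
Let $J=J^*=J^{-1}$ be a bounded operator in $\calH$ and put $[f,g]:=(Jf,g)$. An operator $A$
is {\em $J$-symmetric} or {\em $J$-self-adjoint} if $JA$ is symmetric or self-adjoint,
respectively. A $J$-self-adjoint operator $A$ is closed, and
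$(A-\la)^*=J(A-\ol\la)J$. Hence,
\begin{equation}\label{e:below}
\text{if $A-\la$ and $A-\ol\la$ are bounded below, then $\la\in\varrho(A)$.}
\end{equation}
In particular, every real $\la\in\sigma(A)$ has an {\em approximate eigensequence}, that is,
a sequence of unit vectors $f_n\in\dom A$ with $(A-\la)f_n\to0$. Such a point belongs to
$\sigma_\pm(A)$, the spectrum of {\em positive} or {\em negative type}, if
$\liminf_{n}\pm[f_n,f_n]>0$ for each of its approximate eigensequences.

A $J$-self-adjoint operator $A$ is {\em $J$-non-negative} if $\varrho(A)\ne\varnothing$ and
$[Af,f]\ge0$ for all $f\in\dom A$. It then has a spectral function whose only possible
singularities are $0$ and $\infty$, see \cite{l82}. If neither point is a singularity, $A$ is
called {\em regular}. The following local notion is \cite[Def.\ 2.2]{p}.

\begin{defn}\label{d:nn}
Let $K\subset\CC$ be compact and symmetric about $\R$, with $0\in K$ and $\CC^+\setminus K$
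simply connected. A $J$-self-adjoint operator $A$ is {\em $J$-non-negative over
$\ol\CC\setminus K$} if
\begin{enumerate}
\item[(i)] $\sigma(A)\setminus\R\subset K$;
\item[(ii)] $(\sigma(A)\cap\R^\pm)\setminus K\subset\sigma_\pm(A)$;
\item[(iii)] $\|(A-\la)^{-1}\|\le M(1+|\la|)^2|\Im\la|^{-2}$ for some $M>0$ and all non-real
$\la$ of sufficiently large modulus.
\end{enumerate}
\end{defn}

These conditions persist if $K$ is enlarged. Like $J$-self-adjointness, they are not affected
by passing to an equivalent scalar product and an involution which induce the same form
$\product$. The sets $K$ that we shall meet are
\[
K(a,b,\gamma):=\bigcup_{t\in[-\gamma,\gamma]}B_{\sqrt{a+bt^2}}(t),\qquad a,b,\gamma\ge0.
\]
They are compact, contain $[-\gamma,\gamma]$, and are symmetric about both axes. The set
$\CC^+\setminus K(a,b,\gamma)$ is invariant under upward translations and contains a
half-plane, so it is simply connected.

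An operator as in Definition \ref{d:nn} has a local spectral function on $\ol\R\setminus K$.
It is called {\em regular at $\infty$} if $\infty$ is not a singularity of this function. As
in \cite{p}, we check this by the criterion of \'Curgus \cite[Thm.\ 3.2]{cu}, in the local
form of \cite[Prop.\ 2.3 and Thm.\ 2.6]{bpt}:
\begin{enumerate}
\item[(C)] {\em Let $A$ be $J$-non-negative over $\ol\CC\setminus K$. If there is a bounded
operator $W$ on $\calH$ such that $JW$ is self-adjoint and uniformly positive and
$W\dom A\subset\dom A$, then $A$ is regular at $\infty$.}
\end{enumerate}

\section{An a priori estimate for $J$-self-adjoint operators}\label{s:estimate}
In this section, $P_\pm:=\frac12(I\pm J)$ and $\calH_\pm:=P_\pm\calH$. For a $J$-self-adjoint
operator $A$ we consider the compressions
\[
S_\pm:=P_\pm A|_{D_\pm},\qquad D_\pm:=\dom A\cap\calH_\pm.
\]
The next theorem takes the place of Sections 3 and 4 of \cite{p} in the proof of the main
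result (cf.\ \cite[Cor.\ 4.4]{p}).

\begin{thm}\label{t:estimate}
Let $A$ be $J$-self-adjoint and let $a,\gamma\ge0$, $0\le b<1$. Assume that $S_\pm$ is
self-adjoint in $\calH_\pm$, that $\pm S_\pm\ge-\gamma$, and that
\begin{equation}\label{e:offdiag}
\|P_\mp Ag\|^2\,\le\,a\|g\|^2+b\|S_\pm g\|^2,\qquad g\in D_\pm.
\end{equation}
Then $A$ is $J$-non-negative over $\ol\CC\setminus K$, where $K:=K(a,b,\gamma)$.
\end{thm}

\begin{proof}
Replacing $(J,A)$ by $(-J,-A)$ preserves the assumptions, and $K=-K$. It therefore suffices
to verify (i)--(iii) of Definition \ref{d:nn} in the closed right half-plane. Let
$\la\notin K$ with $\Re\la\ge0$. Then $d:=\dist(\la,(-\infty,\gamma])>0$ and
\[
q:=\max\bigg\{\sqrt b,\ \max_{0\le t\le\gamma}\frac{\sqrt{a+bt^2}}{|t-\la|}\bigg\}<1.
\]
We have $a+bt^2\le q^2|t-\la|^2$ for all $t\le\gamma$. For $t\ge0$ this holds by the
definition of $q$. For $t<0$ it follows from $a\le q^2|\la|^2$, $b\le q^2$ and
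$|\la|^2+t^2\le|t-\la|^2$.

Given $f\in\dom A$, put $f_\pm:=P_\pm f$ and
\[
g:=(S_--\ol\la)^{-1}f_-\in D_-,\qquad u:=P_+Ag,
\]
so that $(A-\ol\la)g=u+f_-$. Since $\sigma(S_-)\subset(-\infty,\gamma]$, the spectral theorem
and \eqref{e:offdiag} give $\|g\|\le d^{-1}\|f_-\|$ and
\[
\|u\|^2\,\le\,a\|g\|^2+b\|S_-g\|^2\,\le\,q^2\|(S_--\ol\la)g\|^2=q^2\|f_-\|^2.
\]
Testing $(A-\la)f$ against $g$, we find
\[
[(A-\la)f,g]=[f,(A-\ol\la)g]=(f_+,u)-\|f_-\|^2.
\]
Consequently,
\[
\|f_-\|^2\,\le\,q\|f_+\|\|f_-\|+\tfrac1d\|(A-\la)f\|\|f_-\|
\,\le\,\tfrac q2\|f\|^2+\tfrac1d\|(A-\la)f\|\|f\|.
\]
As $2\|f_-\|^2=\|f\|^2-[f,f]$, this is the announced inequality
\begin{equation}\label{e:key}
(1-q)\|f\|^2\,\le\,[f,f]+\tfrac2d\,\|(A-\la)f\|\,\|f\|,\qquad f\in\dom A.
\end{equation}

If $\la$ is real, \eqref{e:key} shows that $\liminf_n[f_n,f_n]\ge1-q$ for every approximate
eigensequence $(f_n)$. This proves (ii). If $\la$ is not real, then $d\ge|\Im\la|$ and
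\[
|\Im\la|\,\big|[f,f]\big|=\big|\Im[(A-\la)f,f]\big|\,\le\,\|(A-\la)f\|\,\|f\|.
\]
So \eqref{e:key} yields $(1-q)|\Im\la|\,\|f\|\le3\|(A-\la)f\|$. The same holds for $\ol\la$.
By \eqref{e:below}, $\la\in\varrho(A)$ and
\[
\|(A-\la)^{-1}\|\,\le\,\frac{3}{(1-q)\,|\Im\la|}.
\]
This proves (i), and also (iii), because $q\to\sqrt b<1$ as $|\la|\to\infty$.
\end{proof}

\section{The perturbation theorem for $J$-non-negative operators}\label{s:main}
Let $A_0$ be a regular $J$-non-negative operator with $0\notin\sigma_p(A_0)$. We denote its
spectral projections for $\R^\pm$ by $E_\pm$ and set
\[
J_0:=E_+-E_-,\qquad (f,g)_0:=[J_0f,g],\qquad\tau_0:=\|J_0\|.
\]
The following facts are standard, see \cite[Prop.\ II.5.2 and Thm.\ II.5.7]{l82} or
\cite[Sec.\ 3.1]{bpt}. The form $\hproduct_0$ is a scalar product whose norm $\|\cdot\|_0$ is
equivalent to $\|\cdot\|$. With respect to it, $E_+$ and $E_-$ are complementary orthogonal
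projections which reduce $A_0$, and the part $A_\pm$ of $A_0$ in $E_\pm\calH$ is self-adjoint
with $\pm A_\pm\ge0$. In particular, $J_0^2=I$, $\tau_0\ge1$, and $[f,g]=(J_0f,g)_0$.

For $\beta\in\{0,1\}$ the estimates in the next lemma appear in \cite[Lemma 5.1]{p}. The
intermediate values of $\beta$ will allow us to obtain both enclosures at once.

\begin{lem}\label{l:norms}
Let $\tau\ge\tau_0$ and $\beta\in[0,1]$. Then
\begin{align}
\|E_\pm h\|_0^2+\beta\|E_\mp h\|_0^2&\,\le\,\tfrac{1+\tau+\beta(\tau-1)}{2}\,\|h\|^2,
&&h\in\calH,\label{e:weighted}\\
\|g\|^2&\,\le\,\tfrac{1+\tau}2\,\|g\|_0^2,&&g\in E_\pm\calH.\label{e:back}
\end{align}
\end{lem}

\begin{proof}
The left-hand side of \eqref{e:weighted} equals
$\frac{1+\beta}2[J_0h,h]\pm\frac{1-\beta}2[h,h]$, and we have $[J_0h,h]\le\tau\|h\|^2$ and
$|[h,h]|\le\|h\|^2$. This proves \eqref{e:weighted}. For $g\in E_\pm\calH$, the case
$\beta=0$ with $h=Jg$ gives
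\[
\|g\|^2=[Jg,g]=\pm(E_\pm Jg,g)_0\,\le\,\sqrt{\tfrac{1+\tau}2}\,\|g\|\,\|g\|_0,
\]
and \eqref{e:back} follows.
\end{proof}

We now come to the main result.

\begin{thm}\label{t:main}
Let $A_0$ be a regular $J$-non-negative operator with $0\notin\sigma_p(A_0)$, let
$\tau\ge\tau_0$, and let $V$ be $J$-symmetric with $\dom A_0\subset\dom V$ and
\begin{equation}\label{e:hyp}
(1+\tau)\tau\|Vf\|^2\,\le\,2a\|f\|^2+b\|A_0f\|^2,\qquad f\in\dom A_0,
\end{equation}
where $a\ge0$ and $0\le b<1$. Put
$\nu:=\inf\{[Vf,f]:f\in\dom V,\ \|f\|=1\}\in[-\infty,\infty)$ and
\[
\gamma:=\min\Big\{\sqrt{\tfrac{1+\tau}{2\tau}\,a},\ \tfrac{1+\tau}2\max\{-\nu,0\}\Big\},
\qquad
\theta:=\frac{1+\tau}{2\tau-b(\tau-1)}.
\]
Then $A:=A_0+V$ is $J$-self-adjoint, $J$-non-negative over
\begin{equation}\label{e:region}
\ol\CC\setminus\bigcup_{t\in[-\gamma,\gamma]}B_{\sqrt{\theta(a+bt^2)}}(t),
\end{equation}
and regular at $\infty$. If $\nu\ge0$, then $A$ is $J$-non-negative.
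\end{thm}

\begin{rem}
(a) Theorem 5.2 of \cite{p} has the same hypotheses and conclusions, except that it has $1$
in place of $\theta$ in \eqref{e:region} and, if $b<\frac{\tau-1}{2\tau}$, also
$\frac{1+\tau}{2\tau(1-b)}$ in place of $\theta$. The denominator of $\theta$ is at least
$1+\tau$ and at least $2\tau(1-b)$, so that
\[
\theta\,\le\,\min\Big\{1,\ \frac{1+\tau}{2\tau(1-b)}\Big\}.
\]
Hence Theorem \ref{t:main} contains both assertions. The inequality is strict whenever
$\tau>1$ and $b>0$.

(b) For the operator \eqref{e:SL} with $q=0$ one has $\tau_0=3+2\sqrt2$, see the proof of
\cite[Thm.\ 6.2]{p}. With $\tau=\tau_0$ this gives $\theta=\sqrt2/(1+\sqrt2-b)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
As $(1+\tau)\tau\ge2$, it follows from \eqref{e:hyp} and the Kato-Rellich theorem
\cite[Thm.\ V.4.3]{k} that $JA=JA_0+JV$ is self-adjoint on $\dom A_0$. Thus $A$ is
$J$-self-adjoint, and hence $J_0$-self-adjoint in $(\calH,\hproduct_0)$. We verify the
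assumptions of Theorem \ref{t:estimate} in this space, where $P_\pm=E_\pm$,
$D_\pm=\dom A_\pm$, and $S_\pm=A_\pm+E_\pm V|_{D_\pm}$. Throughout, $g\in D_\pm$. Since $g$
and $A_\pm g$ lie in $E_\pm\calH$, \eqref{e:hyp} and \eqref{e:back} give
\begin{equation}\label{e:V}
\tau\|Vg\|^2\,\le\,a\|g\|_0^2+\tfrac b2\|A_\pm g\|_0^2.
\end{equation}

{\it Step 1. {\rm(}The compressions{\rm)}} The operator $S_\pm$ is symmetric, because
$\pm(S_\pm g,g)_0=[Ag,g]$ is real. Let $\alpha:=\frac{1+\tau}{2\tau}a$ and $s>\sqrt\alpha$.
By \eqref{e:weighted} with $\beta=0$, \eqref{e:V}, and $\pm A_\pm\ge0$,
\[
\|E_\pm Vg\|_0^2\,\le\,\alpha\|g\|_0^2+\tfrac12\|A_\pm g\|_0^2
\,\le\,\max\big\{\tfrac{\alpha}{s^2},\tfrac12\big\}\,\|(A_\pm\pm s)g\|_0^2.
\]
The maximum is less than one, so
$S_\pm\pm s=\big(I+E_\pm V(A_\pm\pm s)^{-1}\big)(A_\pm\pm s)$ is boundedly invertible in
$E_\pm\calH$. As this holds for every $s>\sqrt\alpha$, the operator $S_\pm$ is self-adjoint
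and $\pm S_\pm\ge-\sqrt\alpha$. If $\nu>-\infty$, we also obtain from \eqref{e:back} that
\[
\pm(S_\pm g,g)_0=[Ag,g]\,\ge\,[Vg,g]\,\ge\,\nu\|g\|^2
\,\ge\,-\tfrac{1+\tau}2\max\{-\nu,0\}\,\|g\|_0^2.
\]
Altogether, $\pm S_\pm\ge-\gamma$.

{\it Step 2. {\rm(}The off-diagonal parts{\rm)}} Put $u:=E_\mp Vg=E_\mp Ag$ and
$w:=E_\pm Vg$, so that $A_\pm g=S_\pm g-w$. We have $0\le\theta b<1$ and, by the definition
of $\theta$, $1+\tau+\theta b(\tau-1)=2\theta\tau$. Thus \eqref{e:weighted} with
$\beta=\theta b$ and \eqref{e:V} yield
\begin{align*}
\|u\|_0^2+\theta b\|w\|_0^2\,\le\,\theta\tau\|Vg\|^2
&\,\le\,\theta a\|g\|_0^2+\tfrac{\theta b}2\|S_\pm g-w\|_0^2\\
&\,\le\,\theta a\|g\|_0^2+\theta b\|S_\pm g\|_0^2+\theta b\|w\|_0^2.
\end{align*}
Cancelling $\theta b\|w\|_0^2$, we arrive at \eqref{e:offdiag} with the constants $\theta a$
and $\theta b$.

By Theorem \ref{t:estimate}, $A$ is $J$-non-negative over
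$\ol\CC\setminus K(\theta a,\theta b,\gamma)$, which is the set \eqref{e:region}. It is
regular at $\infty$ by (C) with $W=J_0$, since $J_0$ leaves $\dom A=\dom A_0$ invariant and
$(JJ_0f,f)=\|f\|_0^2$. Finally, $\varrho(A)\ne\varnothing$, and if $\nu\ge0$, then
$[Af,f]\ge0$ for all $f\in\dom A$. In this case $A$ is therefore $J$-non-negative.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bpt}
J. Behrndt, F. Philipp, and C. Trunk,
{\it Bounds on the non-real spectrum of differential operators with indefinite weights},
Math. Ann. {\bf 357} (2013), 185--213; arXiv:1204.1112.

\bibitem{bpt26}
J. Behrndt, F. Philipp, and C. Trunk,
{\it On non-negative operators in Krein spaces and their perturbations},
preprint (2026), arXiv:2603.28403.

\bibitem{cu}
B. \'Curgus,
{\it On the regularity of the critical point infinity of definitizable operators},
Integral Equations Operator Theory {\bf 8} (1985), 462--488.

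\bibitem{cn}
B. \'Curgus and B. Najman,
{\it The operator $(\sgn x)\frac{d^2}{dx^2}$ is similar to a selfadjoint operator in
$L^2(\R)$},
Proc. Amer. Math. Soc. {\bf 123} (1995), 1125--1128.

\bibitem{k}
T. Kato,
{\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{l82}
H. Langer,
{\it Spectral functions of definitizable operators in Krein spaces},
Lecture Notes in Math. {\bf 948}, Springer, Berlin, 1982, 1--46.

\bibitem{llmt}
H. Langer, M. Langer, A. Markus, and C. Tretter,
{\it Spectrum of definite type of self-adjoint operators in Krein spaces},
Linear Multilinear Algebra {\bf 53} (2005), 115--136.

\bibitem{lmm}
H. Langer, A. Markus, and V. Matsaev,
{\it Locally definite operators in indefinite inner product spaces},
Math. Ann. {\bf 308} (1997), 405--424.

\bibitem{p}
F. Philipp,
{\it Relatively bounded perturbations of $J$-non-negative operators},
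Complex Anal. Oper. Theory {\bf 17} (2023), art.\ 14; arXiv:1903.03977.

\end{thebibliography}
\end{document}
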